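\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{\bf A short variational proof of reverse Sobolev inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
The sharp reverse Sobolev inequalities of order
$\gamma\in(\frac n2,\frac n2+1)\cup(\frac n2+1,\frac n2+2)$ on the $n$-sphere are due to
Frank, K\"onig and Tang. In the first interval, their proof and the later one by Gong, Yang
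and Zhang depend, respectively, on Li's classification theorem and on the sharp reversed
Hardy-Littlewood-Sobolev (HLS) inequality. We give a self-contained proof, including the cases
of equality, which needs neither. Under Hang's center of mass condition, a telescoping sum
yields an extremal function. Perturbing it by the coordinate functions and applying Jensen's
inequality shows that it is constant. The sharp reversed HLS inequality with exponent
$0<\lambda<2$ then follows as a corollary.

\medskip
\noindent{\bf 2020 MSC:} 46E35, 43A90, 26D10}

\section{Introduction}

Let $n\geq1$, and let $\mathscr H_l$ be the space of spherical harmonics of degree $l$ on the unit
sphere $\Sn\subset\R^{n+1}$. Write $Y_l(f)$ for the component of a real function $f$ in
$\mathscr H_l$. The GJMS operator of order $2\gamma$ and its quadratic form on $H^\gamma(\Sn)$ are
\begin{align*}
P_{2\gamma}f=\sum_{l=0}^{\infty}
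\frac{\Gamma(l+\frac n2+\gamma)}{\Gamma(l+\frac n2-\gamma)}\,Y_l(f),
\qquad
a_{2\gamma}(f)=\int_{\Sn}fP_{2\gamma}f\ud V_{\Sn}.
\end{align*}
For $0<\gamma<\frac n2$, the sharp Sobolev inequality of Lieb \cite{Lieb} and Beckner
\cite{Beckner} bounds $a_{2\gamma}(f)$ from below by a multiple of
$\|f\|^2_{L^{2n/(n-2\gamma)}}$. Once $\gamma>\frac n2$, the exponent $\frac{2n}{n-2\gamma}$ is
negative and the form is in general indefinite. A bound of the same shape for positive functions
is called a reverse Sobolev inequality.

The earliest examples are those of Exner, Harrell and Loss \cite{EHL} and Ai, Chou and Wei
\cite{ACW} for $(n,\gamma)=(1,1)$, and of Yang and Zhu \cite{YZ} and Hang and Yang \cite{HY}
for $(n,\gamma)=(3,2)$. Hang \cite{Hang} treated integer $\gamma$, and Frank, K\"onig and Tang
\cite{FKT} obtained the following theorem. Throughout, positivity refers to the continuous
representative of $f$, conformal transformations are M\"obius transformations, and
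$J_\varphi=|\det \mathrm d\varphi|$.

\begin{thm}\label{thm:main}
Let $\gamma\in(\frac n2,\frac n2+1)\cup(\frac n2+1,\frac n2+2)$. Every $0<f\in H^\gamma(\Sn)$
satisfies
\begin{align}\label{eq:main}
a_{2\gamma}(f)\geq\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}\,
|\Sn|^{\frac{2\gamma}{n}}\,\|f\|^2_{L^{\frac{2n}{n-2\gamma}}(\Sn)}.
\end{align}
The two sides agree exactly when $f=cJ_\varphi^{\frac{n-2\gamma}{2n}}$ for a constant $c>0$ and
a conformal transformation $\varphi$ of $\Sn$.
\end{thm}

\begin{rem}
Apply \eqref{eq:main} to $f+\epsilon$ and let $\epsilon\downarrow0$. By monotone convergence,
the inequality extends to all nonnegative $f\in H^\gamma(\Sn)$, with the norm read as $0$ when
the integral defining it diverges.
\end{rem}

The proof in \cite{FKT} follows Hang's strategy. It determines, by Fourier analysis on $\R^n$,
how a minimizing sequence can degenerate, and then identifies the minimizer through Li's
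classification of the solutions of a conformally invariant integral equation \cite{Li}.
Gong, Yang and Zhang \cite{GYZ} found a very short argument for
$\gamma\in(\frac n2+1,\frac n2+2)$, based on the center of mass condition
\begin{align}\label{eq:center}
\int_{\Sn}f(\xi)\,\xi\ud V_{\Sn}(\xi)=0
\end{align}
of \cite[Section 4]{Hang}. For $\gamma\in(\frac n2,\frac n2+1)$, they deduce \eqref{eq:main} by
duality from the sharp reversed HLS inequality of Dou and Zhu \cite{DZ}. In this interval the
difficulty is thus passed to \cite{DZ}, where rearrangement and the method of moving spheres
are used.

We show that \eqref{eq:center} also settles the first interval, without any of these tools.
There are two observations. First, a function of mean one which satisfies \eqref{eq:center} and
has negative energy lies between two fixed positive constants, so an extremal function exists.
Second, \eqref{eq:center} makes the effect on $a_{2\gamma}$ of the perturbation $f+t\xi_i$
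explicit. For an extremal function, the second derivative at $t=0$ then gives the opposite of
Jensen's inequality, and so $f$ is constant. The Euler-Lagrange equation is never used.

The use of coordinate functions as test functions after a conformal normalization goes back to
Hersch \cite{Hersch}. It was combined with the second variation by Chang and Yang \cite{CY} for
the Onofri-Beckner inequality, and by Frank and Lieb \cite{FL} for the usual HLS inequality,
and our argument belongs to this tradition. Frank and Lieb center the measure $f^p\ud V_{\Sn}$,
where $p$ is the Lebesgue exponent, test with the products $f\xi_i$, and finish with a
comparison of eigenvalues in every degree. We center $f$ itself and test with $\xi_i$, so that
only the first nonconstant mode enters the second variation.

In the second interval we have nothing to add to the argument of \cite{GYZ}, and we reproduce it
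for completeness. It also gives their stability estimate; see K\"onig \cite{Konig} for the
sharpness of this estimate and for stability in the first interval.

\begin{thm}[Gong, Yang and Zhang]\label{thm:stab}
Let $\gamma\in(\frac n2+1,\frac n2+2)$, and suppose that \eqref{eq:main} is strict for
$0<f\in H^\gamma(\Sn)$. Then some $h=cJ_\varphi^{\frac{n-2\gamma}{2n}}$, with $c>0$ and
$\varphi$ conformal, satisfies
\begin{align*}
a_{2\gamma}(f)-\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}\,
|\Sn|^{\frac{2\gamma}{n}}\,\|f\|^2_{L^{\frac{2n}{n-2\gamma}}(\Sn)}
\geq a_{2\gamma}(f-h)>0.
\end{align*}
\end{thm}

Section \ref{sec:pre} fixes the notation and proves the two standard facts about conformal
transformations that we need. Section \ref{sec:proof} proves Theorems \ref{thm:main} and
\ref{thm:stab}, and ends by deducing the reversed HLS inequality for $0<\lambda<2$.

\section{Preliminaries}\label{sec:pre}

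\subsection{Spherical harmonics and the Funk-Hecke formula}

From now on, all integrals and $L^p$ norms are taken over $\Sn$ with respect to the probability
measure $\mathrm d\sigma=|\Sn|^{-1}\mathrm dV_{\Sn}$. With $(a)_l=a(a+1)\cdots(a+l-1)$, put
\begin{align*}
s=\gamma-\frac n2\in(0,1)\cup(1,2),\qquad q=\frac ns,\qquad
\mu_l=\frac{(n+s)_l}{(-s)_l},\qquad \Lambda=\frac{\Gamma(n+s)}{\Gamma(-s)}.
\end{align*}
The eigenvalues of $P_{2\gamma}$ are $\Lambda\mu_l$. We have $\mu_0=1$ and $\mu_1=-(q+1)$, while
$\Lambda$ and all $\mu_l$ with $l\geq2$ have the sign of $s-1$. Define
\begin{align*}
E(f)=\sum_{l=0}^\infty\mu_l\|Y_l(f)\|_2^2,\qquad
N(f)=\Big(\int f^{-q}\ud\sigma\Big)^{-1/q}.
\end{align*}
The left and right sides of \eqref{eq:main} are $\Lambda|\Sn|E(f)$ and $\Lambda|\Sn|N(f)^2$.
Hence \eqref{eq:main} reads
\begin{align}\label{eq:goal}
E(f)\leq N(f)^2\quad\text{if }0<s<1,\qquad\qquad E(f)\geq N(f)^2\quad\text{if }1<s<2.
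\end{align}
Since $|\mu_l|$ is comparable to $(1+l)^{2\gamma}$, the space
\begin{align*}
\V=\{u\in H^\gamma(\Sn):Y_0(u)=Y_1(u)=0\},\qquad
\|u\|_{\V}^2=\sum_{l=2}^\infty|\mu_l|\,\|Y_l(u)\|_2^2,
\end{align*}
is a Hilbert space.

We use two classical facts about $Y\in\mathscr H_l$. The addition theorem
\cite[Chapter IV, \S2]{SW} gives, for $l\geq1$,
\begin{align}\label{eq:add}
|Y(\xi)|^2\leq d_l\|Y\|_2^2,\qquad d_l=\dim\mathscr H_l=\frac{(2l+n-1)\,(n)_{l-1}}{l!}.
\end{align}
The Funk-Hecke formula (see \cite[(17)]{Beckner} and the proof of \cite[Lemma 3]{FKT}) gives
\begin{align}\label{eq:FH}
KY=\mu_l^{-1}Y,\qquad\text{where}\quad
Kg(\xi)=\frac1A\int|\xi-\eta|^{2s}g(\eta)\ud\sigma(\eta)
\end{align}
and $A>0$ is fixed by $K1=1$. In particular, $E(Kg)=\int gKg\ud\sigma$ for smooth $g$.

\subsection{Conformal invariance and the center of mass}

A conformal transformation $\varphi$ of $\Sn$ satisfies
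\begin{align}\label{eq:dist}
|\varphi(\xi)-\varphi(\eta)|^2=J_\varphi(\xi)^{1/n}J_\varphi(\eta)^{1/n}|\xi-\eta|^2,
\end{align}
and the Jacobians of these transformations are precisely the functions
\begin{align}\label{eq:jac}
J_\varphi(\xi)=\Big(\frac{1-|a|^2}{|\xi-a|^2}\Big)^n,\qquad a\in\R^{n+1},\quad |a|<1;
\end{align}
see \cite{Ahlfors}. Set $f_\varphi=J_\varphi^{-1/q}\,(f\circ\varphi)$, so that
$(f_\varphi)_\psi=f_{\varphi\circ\psi}$. The extremal functions listed in Theorem
\ref{thm:main} are the functions $cJ_\varphi^{-1/q}$, that is, the transforms of the positive
constants. The first lemma and its proof are those of \cite[Lemma 3]{FKT}.

\begin{lem}\label{lem:inv}
For $f\in H^\gamma(\Sn)$ we have $E(f_\varphi)=E(f)$, and $N(f_\varphi)=N(f)$ if $f>0$.
\end{lem}

\begin{proof}
The claim for $N$ is a change of variables. The map $f\mapsto f_\varphi$ is bounded on
$H^\gamma(\Sn)$, so for $E$ we may assume that $f$ is a finite sum of spherical harmonics. Then
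$f=Kg$ with $g$ smooth. Let $\tilde g=J_\varphi^{1+1/q}\,(g\circ\varphi)$. By \eqref{eq:dist}
and a change of variables, $K\tilde g=f_\varphi$. Therefore
$E(f_\varphi)=\int\tilde gf_\varphi\ud\sigma=\int gf\ud\sigma=E(f)$.
\end{proof}

The second lemma is Hang's normalization \cite{Hang}, which is proved in \cite{Konig} with
Brouwer's theorem. We use instead the familiar device of finding a center of mass by
minimization (compare \cite{Laugesen}).

\begin{lem}\label{lem:center}
For every $0<f\in H^\gamma(\Sn)$ there is a conformal transformation $\varphi$ such that
$f_\varphi=c(1+u)$ with $c>0$ and $u\in\V$.
\end{lem}

\begin{proof}
If $\varphi$ has the Jacobian \eqref{eq:jac}, a change of variables gives
\begin{align*}
\int f_{\varphi^{-1}}\ud\sigma
=\int f(\xi)\Big(\frac{1-|a|^2}{|\xi-a|^2}\Big)^{n+s}\ud\sigma(\xi)=:m_f(a).
\end{align*}
Let $\delta=1-|a|$. On the cap of radius $\delta$ about $a/|a|$, the fraction is at least
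$1/(4\delta)$. Thus $m_f(a)\geq C\delta^{-s}\min f$ with $C>0$, and $m_f(a)\to\infty$ as
$|a|\to1$. It follows that $\int f_\varphi\ud\sigma$ attains its minimum over all $\varphi$.
Let $g=f_\varphi$ realize this minimum. By the group law, $m_g$ is smallest at $a=0$, so
\begin{align*}
0=\nabla m_g(0)=2(n+s)\int g(\xi)\,\xi\ud\sigma(\xi).
\end{align*}
This says that $Y_1(g)=0$, and we take $c=\int g\ud\sigma$.
\end{proof}

\section{The reverse Sobolev inequalities}\label{sec:proof}

\subsection{First case: \texorpdfstring{$\gamma\in(\frac n2,\frac n2+1)$}{n/2 < gamma < n/2+1}}

Here $0<s<1$, and $E(1+u)=1-\|u\|_{\V}^2$ for $u\in\V$. The following bound takes the place of
the analysis of functions vanishing at a point in \cite{Hang,FKT}.

\begin{lem}\label{lem:sup}
Every $u\in\V$ satisfies $\max|u|\leq\theta\|u\|_{\V}$, where
$\theta=\sqrt{\frac{n(1-s)}{n+s}}<1$.
\end{lem}

\begin{proof}
Let $t_l=\frac{(n)_l(1-s)_l}{l!\,(n+s)_l}>0$. Since $l(n+s+l-1)-(n+l-1)(l-s)=s(2l+n-1)$,
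\begin{align*}
t_{l-1}-t_l=\frac{(n)_{l-1}(1-s)_{l-1}}{l!\,(n+s)_l}\,s(2l+n-1)=\frac{d_l}{|\mu_l|}.
\end{align*}
Hence $\sum_{l\geq2}d_l/|\mu_l|\leq t_1=\theta^2$. By \eqref{eq:add} and the Cauchy-Schwarz
inequality,
\begin{align*}
\max|u|\leq\sum_{l=2}^\infty\sqrt{d_l}\,\|Y_l(u)\|_2\leq\theta\|u\|_{\V}.&\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:case1}
Let $0<s<1$ and $0<f\in H^\gamma(\Sn)$. Then $E(f)\leq N(f)^2$, with equality exactly when
$f=cJ_\varphi^{-1/q}$ for some $c>0$ and some conformal transformation $\varphi$.
\end{thm}

\begin{proof}
Let
\begin{align*}
M=\sup\Big\{\frac{E(f)}{N(f)^2}:\ 0<f\in H^\gamma(\Sn)\Big\}.
\end{align*}
The quotient is unchanged under $f\mapsto cf_\varphi$, by Lemma \ref{lem:inv}. It equals $1$ at
$f=1$, and hence at every $cJ_\varphi^{-1/q}$. In particular, $M\geq1$.

\medskip
\textbf{Step 1:} \emph{$M$ is finite and attained.}
Take a maximizing sequence with $E(f_k)>0$. By Lemma \ref{lem:center}, we may assume that
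$f_k=1+u_k$ with $u_k\in\V$. Then $\|u_k\|_{\V}<1$, and along a subsequence
$u_k\rightharpoonup u$ weakly in $\V$. Lemma \ref{lem:sup} shows that point evaluations are
continuous on $\V$, so $f_k\to f:=1+u$ pointwise. It also shows that $f_k\geq1-\theta>0$. Thus
$f>0$, and $N(f_k)\to N(f)>0$ by dominated convergence. Moreover $E(f)\geq\limsup E(f_k)$,
because the norm of $\V$ is weakly lower semicontinuous. So $f$ is a maximizer.

\medskip
\textbf{Step 2:} \emph{$M=1$, and every maximizer is the transform of a constant.}
Let $f$ be any maximizer. After replacing it by a suitable $cf_\varphi$, we have $Y_1(f)=0$,
$N(f)=1$ and $E(f)=M$. The coordinate function $\xi_i$ lies in $\mathscr H_1$ and
$\|\xi_i\|_2^2=\frac1{n+1}$. Consequently
\begin{align*}
E(f+t\xi_i)=M-\frac{q+1}{n+1}\,t^2.
\end{align*}
For small $|t|$, this number and the function $f+t\xi_i$ are both positive. The inequality
$E(f+t\xi_i)\leq MN(f+t\xi_i)^2$ can therefore be written as
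\begin{align*}
\int(f+t\xi_i)^{-q}\ud\sigma\leq\Big(1-\frac{(q+1)\,t^2}{(n+1)M}\Big)^{-q/2}.
\end{align*}
Both sides are smooth in $t$ and equal $1$ at $t=0$. Comparing their second derivatives there,
we get
\begin{align*}
q(q+1)\int f^{-q-2}\,\xi_i^2\ud\sigma\leq\frac{q(q+1)}{(n+1)M}.
\end{align*}
Sum over $i=1,\dots,n+1$ and use $\sum_i\xi_i^2=1$. Together with Jensen's inequality, this gives
\begin{align*}
1=\Big(\int f^{-q}\ud\sigma\Big)^{\frac{q+2}{q}}\leq\int f^{-q-2}\ud\sigma\leq\frac1M\leq1.
\end{align*}
Hence $M=1$. Equality holds in Jensen's inequality for the strictly convex function
$x\mapsto x^{(q+2)/q}$, so $f$ is constant. Undoing the normalization completes the proof.
\end{proof}

\subsection{Second case: \texorpdfstring{$\gamma\in(\frac n2+1,\frac n2+2)$}{n/2+1 < gamma < n/2+2}}

Now $1<s<2$, and $E(1+u)=1+\|u\|_{\V}^2$ for $u\in\V$. We follow \cite{GYZ}.

\begin{thm}\label{thm:case2}
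Let $1<s<2$ and $0<f\in H^\gamma(\Sn)$. There is a function $h=cJ_\psi^{-1/q}$, with $c>0$ and
$\psi$ conformal, such that
\begin{align*}
E(f)-N(f)^2\geq E(f-h)\geq0,
\end{align*}
and $E(f-h)=0$ only if $f=h$.
\end{thm}

\begin{proof}
Write $f_\varphi=c(1+u)$ as in Lemma \ref{lem:center}, and put $h=cJ_{\varphi^{-1}}^{-1/q}$.
Then $(f-h)_\varphi=cu$, so $E(f-h)=c^2\|u\|_{\V}^2$ by Lemma \ref{lem:inv}. This is positive
unless $f=h$. Jensen's inequality gives $N(1+u)\leq\int(1+u)\ud\sigma=1$, and therefore
\begin{align*}
E(f)-N(f)^2=c^2\big(1+\|u\|_{\V}^2-N(1+u)^2\big)\geq c^2\|u\|_{\V}^2.&\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:main} and \ref{thm:stab}]
Theorems \ref{thm:case1} and \ref{thm:case2} give \eqref{eq:goal} and show that equality forces
$f=cJ_\varphi^{-1/q}$. Conversely, these functions satisfy $E(f)=c^2=N(f)^2$ by Lemma
\ref{lem:inv}. This proves Theorem \ref{thm:main}. Theorem \ref{thm:stab} is Theorem
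\ref{thm:case2} multiplied by $\Lambda|\Sn|>0$.
\end{proof}

Finally, the result of \cite{DZ} from which \cite{GYZ} starts can now be recovered from Theorem
\ref{thm:case1}, in the range of exponents used there.

\begin{cor}
Let $0<\lambda<2$ and $r=\frac{2n}{2n+\lambda}$. All nonnegative $g,h\in L^r(\Sn)$ satisfy
\begin{align*}
\iint h(\xi)\,|\xi-\eta|^\lambda\,g(\eta)\ud\sigma(\xi)\ud\sigma(\eta)\geq A\,\|g\|_r\|h\|_r,
\qquad A=\int|\xi-\eta|^\lambda\ud\sigma(\eta),
\end{align*}
with equality for constant functions.
\end{cor}

\begin{proof}
Take $s=\lambda/2$, so that $\frac1r-\frac1q=1$. Suppose first that $g$ and $h$ are smooth and
positive, and let $f=Kg>0$. Theorem \ref{thm:case1} and the reverse H\"older inequality give
\begin{align*}
N(f)^2\geq E(f)=\int fg\ud\sigma\geq N(f)\|g\|_r.
\end{align*}
Thus $N(f)\geq\|g\|_r$, and $\int hKg\ud\sigma\geq\|h\|_rN(f)\geq\|h\|_r\|g\|_r$. Both sides
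are continuous on $L^1\times L^1$, so the inequality holds for all nonnegative $g,h\in L^1$.
Truncation and monotone convergence give the general case.
\end{proof}

\end{document}
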